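\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{The generalized Fermat equation $Ax^2+z^{2p}=y^r$ for infinitely many primes $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fermat equations, modular method, Cartan modular curves, Chabauty's method}
\subjclass[2020]{Primary 11D41, Secondary 11G18}

\begin{abstract}
We prove that, for every prime $r\equiv5\pmod 8$, the equation $rx^2+z^{2p}=y^r$ has no non-trivial primitive solution once the prime $p$ exceeds an effectively computable bound. No congruence condition is imposed on the solution. We also treat further primes $r$ and other coefficients in front of $x^2$. Cazorla Garc\'ia, Koutsianas and Villagra Torcomian had handled $r=5$ under the conditions $2\mid x$ and $3\mid y$.
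\end{abstract}

\maketitle

\section{Introduction}

\subsection{The generalized Fermat equation}

Fix a prime $r\ge5$ and a positive square-free integer $A$. This paper concerns the equation
\begin{equation}\label{eq:main}
Ax^2+z^{2p}=y^r
\end{equation}
of signature $(2,r,2p)$, where the prime $p$ varies. An integer solution is \emph{primitive} if $\gcd(x,y,z)=1$ and \emph{non-trivial} if $xyz\neq0$. By Darmon and Granville \cite{DG}, each $p$ contributes finitely many primitive solutions, and one expects no non-trivial ones for large $p$.

The case $A=r$ was first studied with $z$ a prime power. In that setting Laradji, Mignotte and Tzanakis \cite{LMT} settled the primes $r\equiv3\pmod 8$ and obtained partial results for $r=5$. For arbitrary $z$, Cazorla Garc\'ia, Koutsianas and Villagra Torcomian used a Frey hyperelliptic curve to prove the following.

\begin{theorem}[{\cite[Section 7]{CKV}}]\label{thm:CKV}
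If $p\ge7$ and $p\ne11$, then $5x^2+z^{2p}=y^5$ has no primitive solution with $2\mid x$ and $3\mid y$.
\end{theorem}

\subsection{The modular method}

The modular method attaches a Frey curve to a solution, shows that its $p$-torsion comes from a newform of bounded level, and then rules out each newform. For \eqref{eq:main} the last step meets two obstacles.
\begin{enumerate}
\item The newforms live over a field of degree $(r-1)/2$, so they cannot be listed when $r$ varies.
\item The solution $(0,1,1)$ produces a newform with complex multiplication (CM), which survives every comparison of traces of Frobenius.
\end{enumerate}
In Theorem \ref{thm:CKV}, the hypothesis $3\mid y$ avoids the second obstacle. For $A=1$, Michaud-Jacobs \cite{MJ} avoids it by taking $y$ to be a cube, while Chen \cite{Chen} overcomes it for $r=5$ when $p\equiv1\pmod4$ and $p>17$. Darmon and Merel \cite{DM} showed how to eliminate CM forms when the Frey curve is defined over $\Q$.

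\subsection{Our contribution to signature $(2,r,2p)$}

For large $p$, we remove both congruence conditions from Theorem \ref{thm:CKV} and replace $r=5$ by a set of primes of positive density. Let $h_r$ be the class number of $\Q(\zeta_r)$.

\begin{theorem}\label{thm:main}
Let $r\ge5$ be a prime satisfying one of the following:
\begin{enumerate}
\item $r\equiv5\pmod8$;
\item $r\equiv1\pmod 8$, $h_r$ is odd and $2$ has even order modulo $r$;
\item $r\equiv3\pmod 8$, $h_r$ is odd and $2$ is a primitive root modulo $r$.
\end{enumerate}
There is an effectively computable constant $C(r)$ such that, for every prime $p>C(r)$, the equation
\[
rx^2+z^{2p}=y^r
\]
has no non-trivial primitive solution.
\end{theorem}

By the class number tables in \cite{Was}, this covers every prime $5\le r<100$ with $r\not\equiv7\pmod8$ except $43$, $73$ and $89$. The coefficient can be varied as well.

\begin{theorem}\label{thm:general}
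Let $A\equiv1\pmod4$ be positive and square-free, and let $r\ge5$ be a prime not dividing the class number of $\Q(\sqrt{-A})$. There is an effectively computable constant $C(A,r)$ such that, for every prime $p>C(A,r)$, equation \eqref{eq:main} has no non-trivial primitive solution with $r\nmid z$ in either of these cases:
\begin{enumerate}
\item $x$ is even, and $r\equiv\pm3\pmod8$ or $h_r$ is odd;
\item $x$ is odd, and $(-A)^{(r-1)/2}r\equiv5\pmod 8$.
\end{enumerate}
\end{theorem}

The proofs use no machine computation. For the first obstacle, we compare several Frey curves in order to control the signs of a unit, and deduce that only a CM curve can survive. For the second, we construct an annihilating differential on a non-split Cartan modular curve of level $2p$. Its Taylor coefficients at a CM point are Laurent polynomials in $p$, so one $2$-adic Chabauty argument works for all $p\equiv3\pmod 4$ with $p\ge11$.

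We have not computed the constants, so for $r=5$ and small $p$ our result does not replace Theorem \ref{thm:CKV}. We expect Theorem \ref{thm:main} to hold for every prime $r\ge5$, but do not prove this.

\subsection{Diophantine applications}

The first consequence is a finiteness statement over all exponents.

\begin{corollary}\label{cor:finite}
Let $r$ be as in Theorem \ref{thm:main}. Only finitely many triples $(x,y,z^n)$ of non-zero coprime integers with $n\ge2$ satisfy $rx^2+z^{2n}=y^r$.
\end{corollary}

The next two statements are special cases of Theorem \ref{thm:general}.

\begin{corollary}\label{cor:A}
Let $A$ and $r$ be as in Theorem \ref{thm:general}, and let $p>C(A,r)$.
\begin{enumerate}
\item If $r\equiv5\pmod8$ and $r\mid A$, then \eqref{eq:main} has no non-trivial primitive solution.
\item If $r\equiv\pm3\pmod8$ and $A=1$, then every non-trivial primitive solution of $x^2+z^{2p}=y^r$ has $r\mid z$.
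\end{enumerate}
\end{corollary}

\subsection{Organization of the paper}

Section \ref{sec:frey} introduces the Frey curves, and Section \ref{sec:inertia} studies their inertia at $2$. Section \ref{sec:ll} carries out level lowering, and Section \ref{sec:elim} eliminates the curves without CM. The CM curve is treated in Section \ref{sec:split} for $p\equiv1\pmod4$ and in Section \ref{sec:nonsplit} for $p\equiv3\pmod4$. Section \ref{sec:final} deduces the results above.

\subsection{Notation}

We put $d=(r-1)/2$ and $\zeta_r=e^{2\pi i/r}$, and use the following conventions.
\begin{itemize}
\item $K=\Q(\zeta_r)^+\subset\mathbb R$, and $\mathfrak r$ is its prime above $r$.
\item For $j\in\F_r^\times$, we set $\omega_j=\zeta_r^j+\zeta_r^{-j}$, and $\sigma_j$ is the automorphism $\zeta_r\mapsto\zeta_r^j$.
\item $\alpha\sim\beta$ means that $\alpha/\beta$ is a square in the field under discussion.
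\item If $\alpha\in K^\times$ has even valuation at an odd prime $\q$, then $[\alpha]=[\alpha]_\q\in\F_2$ is $0$ if $\alpha$ is a square in $K_\q$, and $1$ otherwise.
\item ``$p$ is large'' means that $p$ exceeds an effectively computable constant depending only on $A$ and $r$.
\end{itemize}
If $h_r$ is odd, then $K$ has no quadratic extension unramified at all finite primes, since such an extension would give an unramified quadratic extension of $\Q(\zeta_r)$.

\section{Frey elliptic curves for signature $(2,r,2p)$}\label{sec:frey}

\subsection{Elliptic curves with a point of order two}

We write
\[
E(a,b):\ Y^2=X^3+2aX^2+bX,\qquad b^*=a^2-b,\qquad t=-\frac{b^*}{b}=1-\frac{a^2}{b}.
\]
The invariants of this curve are
\begin{equation}\label{eq:inv}
c_4=16b(1-4t),\qquad \Delta=-64b^3t,\qquad j=64\frac{(4t-1)^3}{t},
\end{equation}
and $t$ is a coordinate on $X_0(2)$. The quotient by $T=(0,0)$ is $E(-2a,4b^*)$, through an isogeny preserving $dX/2Y$. Passing to the quotient inverts $t$ and exchanges the square classes of $b$ and $b^*$.

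\begin{lemma}\label{lem:odd}
Let $F=E(a,b)$ be defined over $K$, and let $\q\nmid 2p$.
\begin{enumerate}
\item $F$ has potentially good reduction at $\q$ if and only if $v_\q(t)=0$. In that case, inertia acts on $F[p]$ through a group of order $4$ if $v_\q(b)$ is odd, and of order at most $2$ otherwise.
\item If $F$ has good reduction at $\q$, then $\#F(\F_\q)\equiv2[b][b^*]\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:inv}, since good reduction is attained after adjoining $b^{1/4}$. For (2), if $b^*$ or $b$ is a square, then $F$ or $F/T$ has full $2$-torsion over $\F_\q$. If neither is, then $T$ is the only point of order $2$ and it is not a double.
\end{proof}

\subsection{The Frey curves}

From here until Proposition \ref{prop:xeven}, $(x,y,z)$ is a non-trivial primitive solution of \eqref{eq:main} with $r\nmid z$ and $p\ge5$. We assume that $r$ does not divide the class number of $\Q(\sqrt{-A})$ and that one of the following holds:
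\begin{enumerate}
\item[(I)] $A\equiv1\pmod4$;
\item[(II)] $A=r\equiv3\pmod 8$, $h_r$ is odd and $2$ is inert in $K$.
\end{enumerate}
As $A$ is square-free, $Ax$, $y$ and $z$ are pairwise coprime. As $A\not\equiv7\pmod8$, the integer $y$ is odd, so exactly one of $x$ and $z$ is even.

Put $c_0=0$ and
\[
c_j=A\tan^2\frac{\pi j}{r}=\frac{4A}{2+\omega_j}-A\quad(1\le j\le d),\qquad c=c_1.
\]
Then $c_0<c_1<\dots<c_d$. For $j\ge1$, the number $2+\omega_j$ is the square of a unit, and
\begin{equation}\label{eq:c}
c_j=\sigma_jc\sim c,\qquad c_j\equiv-A\pmod4,\qquad (c_j)=A\mathfrak r,\qquad N_{K/\Q}(c)=A^dr.
\end{equation}
Moreover, $(c_j-c_k)=4A\mathfrak r$ for $1\le k<j$.

In case (I), there is a prime $\mathfrak l\mid Ar$ at which $c$ and all the differences $c_j-c_k$ have odd valuation. Indeed, we may take $\mathfrak l=\mathfrak r$ if $A\in\{1,r\}$, and any $\mathfrak l\mid A$ other than $\mathfrak r$ otherwise. In case (II), $c$ is a square in $K$, because $\sqrt{-r}$ and $i\tan(\pi/r)$ are purely imaginary elements of $\Q(\zeta_r)$.

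The next factorization is the one used for $A=1$ in \cite{AS,MJ}.

\begin{lemma}\label{lem:descent}
There are non-zero integers $m\equiv z$ and $n\equiv x\pmod 2$ with $\gcd(m,Arn)=1$ such that, setting $f_j=m^2-c_jn^2$,
\begin{equation}\label{eq:fact}
z^p=mf_1\cdots f_d.
\end{equation}
The ideals $(m),(f_1),\dots,(f_d)$ are pairwise coprime $p$-th powers, prime to $Ar$, and $f_1,\dots,f_d$ are prime to $2$.
\end{lemma}

\begin{proof}
The factors $z^p\pm x\sqrt{-A}$ of $y^r$ are coprime. The class number and the number of units are prime to $r$, so $z^p+x\sqrt{-A}=\pi^r$ for an algebraic integer $\pi=m+n\sqrt{-A}$. In case (II), $\pi^r$ and $\pi^3$ are both $1$ modulo $2$, so $m,n\in\Z$ in both cases. Taking real parts gives \eqref{eq:fact}. Since $m\mid z^p$, $n\mid x$ and $y=m^2+An^2$, the claims about $m$ and $n$ follow.

For $j\ge1$ we have $f_j\equiv y\pmod4$, so $f_j$ is prime to $2Ar$. A prime dividing $f_j$ and $f_k$ with $0\le k<j$ divides $(c_j-c_k)n^2$. It would then divide both $n$ and $m$, which is impossible.
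\end{proof}

For $0\le k<j\le d$, put $\delta=c_j-c_k>0$ and define
\begin{equation}\label{eq:frey}
E_{jk}=E(\delta n,\delta f_k),\qquad\text{so that}\qquad b=\delta f_k,\quad b^*=-\delta f_j,\quad t=f_j/f_k.
\end{equation}
Our main Frey curve is $E=E_{10}$, whose conjugates are the $E_{j0}$. By \eqref{eq:inv}, each $E_{jk}$ is minimal and semistable at every $\q\nmid2Ar$, with $p\mid v_\q(\Delta)$. It has potentially good reduction at the primes dividing $Ar$.

\section{The inertia at $2$}\label{sec:inertia}

Let $R$ be the maximal unramified extension of $\Q_2$, with $v(2)=1$. It contains $K_\q$ for every $\q\mid2$. For a unit $u$ with reduction $\bar u$ and Teichm\"uller representative $\tilde u$, define $\partial u\in\overline\F_2$ by
\[
u\equiv\tilde u\,(1+2\,\partial u)\pmod4.
\]
Then $\partial$ is an isomorphism from the units modulo squares onto $\overline\F_2$, and $\partial(-1)=1$. We extend it to elements of even valuation by $\partial4=0$. If $u$, $w$ and $u+w$ are units, the addition law for Witt vectors gives
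\begin{equation}\label{eq:add}
(\bar u+\bar w)\,\partial(u+w)=\bar u\,\partial u+\bar w\,\partial w+\sqrt{\bar u\bar w}.
\end{equation}

As in Kraus \cite{Kraus}, we read off the inertia from the $3$-division field. Let $x_1,\dots,x_4$ be the roots of the $3$-division polynomial $3X^4+8aX^3+6bX^2-b^2$ of $E(a,b)$. Its resolvent cubic shows that the three partitions $\{x_1,x_2\},\{x_3,x_4\}$ correspond bijectively to the cube roots $\tau$ of $t$, through
\begin{equation}\label{eq:resolvent}
(x_1+x_2-x_3-x_4)^2=\tfrac{16}{9}\,b\,(1-4t+3\tau)=\tfrac{16}{9}\,b\,(1-\tau)(1+2\tau)^2.
\end{equation}

\begin{lemma}\label{lem:local}
Let $F=E(a,b)$ be defined over $R$, and put $\Phi=\operatorname{Gal}(R(F[p])/R)$.
\begin{enumerate}
\item $F$ has potentially multiplicative reduction if and only if $|v(t)|>6$. If $\#\Phi\in\{4,8\}$, then $v(t)\in\{0,\pm3\}$.
\item Suppose that $v(t)=0$ and $v(b)$ is even. Put $\beta=\partial b$, $\beta^*=\partial b^*$ and
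\[
P_F(X)=X^3+\beta\beta^*X+\beta^3\bar t^{-1}+\beta^{*3}\bar t.
\]
Then $P_F$ depends only on the field $R(F[p])$. The group $\Phi$ is the quaternion group $Q_8$ if $P_F(0)\neq0$, and is cyclic of order $4$ otherwise.
\item In the setting of \textup{(2)}, if $t\equiv1\pmod4$, then $\beta^*=\beta+1$ and $P_F(0)=\beta^2+\beta+1$. Conversely, if $P_F=X^3+1$, then $t\equiv1\pmod4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion follows from \eqref{eq:inv}. In the potentially multiplicative case, $\#\Phi$ divides $2p$. In the potentially good case, $R(F[p])=R(F[3])$ is the minimal field of good reduction, and $\Phi$ acts through automorphisms of the reduced curve \cite{ST}. If $\#\Phi\in\{4,8\}$, it follows that $3\mid v(\Delta)$, so $3\mid v(t)$. The values $v(t)=\pm6$ make $j$ a unit and give $\#\Phi\le2$.

(2) After a quadratic twist, which does not affect $R(x_1,\dots,x_4)$ or $P_F$, we may take $b$ and $b^*$ to be units. From $b+b^*=a^2$ we get
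\begin{equation}\label{eq:rel}
\beta+\bar t\beta^*=\sqrt{\bar t}.
\end{equation}
This is \eqref{eq:add} when $a$ is a unit, and otherwise it follows from $b^*\equiv-b\pmod4$. Let $\tau^3=t$ with $\bar\tau\ne1$. Since $\partial(-\tau)=\beta+\beta^*$, equations \eqref{eq:add} and \eqref{eq:rel} give
\[
(1+\bar\tau)\,\partial(1-\tau)=\bar\tau(\beta+\beta^*)+\beta\bar\tau^{-1}+\beta^*\bar\tau^2,
\]
that is,
\begin{equation}\label{eq:w}
\partial\bigl(b(1-\tau)\bigr)=\beta\bar\tau^{-1}+\beta^*\bar\tau.
\end{equation}

As $\tau$ runs over all three cube roots of $t$, the right side of \eqref{eq:w} runs over the roots of $P_F$. These sum to zero, and by \eqref{eq:rel} they are not all zero. The product of the three numbers $b(1-\tau)$ is $(ab)^2$, and at least two of them are units. By \eqref{eq:resolvent}, therefore, $R(x_1,\dots,x_4)=R(\sqrt W)$, where $W$ is the group of square classes with
\[
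\partial W=\{0\}\cup\{\text{roots of }P_F\}.
\]
So the image of $\Phi\subset\operatorname{SL}_2(\F_3)$ in $A_4$ has order $4$ if $P_F(0)\ne0$ and order $2$ otherwise. This determines $\Phi$. The field $R(\sqrt W)$ is the fixed field of the unique involution in $\Phi$, and $W$ determines $P_F$.

(3) The first claim is immediate. If $P_F=X^3+1$, then $\beta\beta^*=0$, so \eqref{eq:rel} gives $1=P_F(0)=\bar t^{\pm1/2}$. Hence $1-t=a^2/b$ has positive valuation, and this valuation is even or infinite.
\end{proof}

\begin{lemma}\label{lem:freyat2}
Suppose that $x$ is even. At each $\q\mid2$, the curve $E_{jk}$ has $t\equiv1\pmod4$, $v(b)$ even and $\beta=\partial\delta$. Furthermore:
\begin{enumerate}
\item $P_{E_{j0}}=X^3+1$ at each $\q\mid2$;
\item if $k\ge1$, then $\partial\delta\notin\F_2$ at each $\q\mid2$;
\item if $k\ge1$ and $r>5$, then $P_{E_{jk}}(0)\ne0$ at some $\q\mid2$.
\end{enumerate}
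\end{lemma}

\begin{proof}
As $n$ is even, all the $f_j$ are $1$ modulo $4$. This gives the first sentence, and (1) follows since $\partial c_j=\partial(-A)\in\F_2$.

For $k\ge1$, put $u=(j+k)/2$ and $u'=(j-k)/2$ in $\F_r$. In $R$ we have $\delta\sim\pm(1-\zeta_r^{2u})(1-\zeta_r^{2u'})$, and \eqref{eq:add} gives $\partial(1-\zeta_r^{2u})=\zeta_r^u/(1+\zeta_r^u)$. Thus
\[
\beta^2+\beta\equiv\frac1{\omega_u}+\frac1{\omega_{u'}}\equiv\frac{\omega_u+\omega_{u'}}{\omega_j+\omega_k}\pmod\q.
\]
This is non-zero because $\omega_u-\omega_{u'}$ generates $\mathfrak r$. Suppose that it equals $1$ at every $\q\mid2$. Since $\omega_1,\dots,\omega_d$ is a basis of $\cO_K$, we get $\{u^2,u'^2\}=\{j^2,k^2\}$ in $\F_r$. Comparing sums gives $k^2=-j^2$, and comparing products then gives $r=5$.
\end{proof}

\section{Modularity and level lowering}\label{sec:ll}

This section follows the strategy of Freitas and Siksek \cite{FS}. Every elliptic curve over $K$ is modular, by \cite{FLS} for $r=5$, \cite{DNS} for $r=7$ and \cite{Yos} for $r\ge11$. We use three further results, stated with references in \cite[Section 2]{FS}. Let $F/K$ be semistable above $p$, with $p$ large.
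\begin{enumerate}
\item[(a)] The representation $F[p]$ is irreducible.
\item[(b)] Suppose that $p$ divides the valuation of the minimal discriminant at the primes above $p$. Then $F[p]$ arises from a Hilbert newform of parallel weight $2$ and trivial character. Its level is the conductor of $F$, with those multiplicative primes removed at which $p$ divides that valuation.
\item[(c)] A newform as in (b) with rational eigenvalues, which is in the discrete series at some finite prime, comes from an elliptic curve over $K$.
\end{enumerate}

Let $V\subset K^\times/K^{\times2}$ be the finite group of classes with even valuation outside $2Ar$. By Chebotarev's theorem we can fix a finite Galois-stable set $\cQ$ of primes not dividing $2Ar$ with two properties. First, every homomorphism $V\to\F_2$ equals $[\,\cdot\,]_\q$ for some $\q\in\cQ$. Second, every cubic extension of $K$ unramified outside $2Ar$ has an inert prime in $\cQ$.

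\begin{proposition}\label{prop:ll}
Let $F=E$, or let $F$ be any $E_{jk}$ if $x$ is even and $r>5$. For large $p$, there is a curve $F'=E(a',b')$ over $K$, with good reduction outside $2Ar$, such that $F[p]\simeq F'[p]$. For any such $F'$:
\begin{enumerate}
\item $F$ has good reduction at each $\q\in\cQ$, and $[b][b^*]=[b'][b'^*]$ there;
\item $F'$ has potentially good reduction at all odd primes;
\item if $x$ is odd, $F'$ has potentially multiplicative reduction at each $\q\mid2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (a) and (b), $F[p]$ arises from a newform $\mathfrak f$ in a finite computable set. For each $\q\nmid2Arp$, the eigenvalue $a_\q(\mathfrak f)$ is congruent, modulo a prime above $p$, to an integer of absolute value at most $N\q+1$. An irrational eigenvalue therefore bounds $p$, so we may assume that $\mathfrak f$ is rational.

If $x$ is even, inertia at some $\q\mid2$ acts on $F[p]$ through $Q_8$, by Lemmas \ref{lem:local} and \ref{lem:freyat2}. If $x$ is odd, then $v_\q(j(E))=12-4v_2(m)$ is negative and prime to $p$ for each $\q\mid2$, so the image of inertia has order divisible by $p$. For a principal series, that image is cyclic, and of order prime to $p$ when $p$ is large. By local--global compatibility, $\mathfrak f$ is thus in the discrete series at a prime above $2$, and (c) provides $F'$.

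The curve $F'$ belongs to a finite, effectively computable set \cite{vK}. For large $p$, the congruences between traces force $F$ to have good reduction at each $\q\in\cQ$, with $\#F(\F_\q)=\#F'(\F_\q)$. These numbers are even, so the choice of $\cQ$ shows that $F'$ has a $K$-rational point of order $2$. Lemma \ref{lem:odd} now gives (1).

Finally, take $p$ larger than the order of every pole of $j(F')$. Then $F'$ is potentially multiplicative at a prime dividing $2Ar$ exactly when $p$ divides the order of the image of inertia. This gives (2) and (3).
\end{proof}

\section{Elimination of the curves without CM}\label{sec:elim}

In this section $p$ is large. We let $E'=E(a',b')$ be a curve attached to $E$ by Proposition \ref{prop:ll}, with parameter $t'$. By Lemma \ref{lem:odd}, $t'$ is a unit at all odd primes.

\begin{lemma}\label{lem:normal}
After replacing $E'$ by a $2$-power isogenous curve, we have $b'\sim c$ and $v_\q(t')\le2$ for all $\q\mid2$. Consequently $\sigma_jt'\le1$ for all $j$, and $v_\q(t')$ is even whenever it is negative.
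\end{lemma}

\begin{proof}
The curve $E$ has $b=cm^2$. By Proposition \ref{prop:ll}(1), the product $[b'][b'^*]$ vanishes on the subspace $[c]=0$ of the dual of $V$. A vector space is not the union of two proper subspaces, so one factor vanishes there. Replacing $E'$ by $E'/T$ if necessary, we get $b'\sim1$ or $b'\sim c$.

In case (I), inertia at $\mathfrak l$ acts on $E[p]$ with order $4$. So $v_{\mathfrak l}(b')$ is odd and $b'\sim c$. Now $1-t'=a'^2/b'$, and $c\sim-1$ is not a square in $R$. Hence $v_\q(t')\le1$ for $\q\mid2$.

In case (II), $b'$ is a square, so $E'/T$ has a model $Y^2=X(X-e_1)(X-e_2)$. There is only one prime above $2$, and after translating $X$ we may assume that $v_2(e_1)=v_2(e_2)$. We take as $E'$ the quotient of this curve by $(0,0)$. Then $b'=(e_1-e_2)^2\sim c$ and
\begin{equation}\label{eq:eps}
t'=-\frac{4\epsilon}{(\epsilon-1)^2},\qquad \epsilon=\frac{e_1}{e_2},
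\end{equation}
so $v_2(t')\le2$. The last sentence of the lemma follows from $1-t'=a'^2/b'$.
\end{proof}

\subsection{The case of odd $x$}

\begin{proposition}\label{prop:xodd}
If $x$ is odd, then we are in case \textup{(I)} and $(-A)^dr\equiv\pm1\pmod8$. If moreover $h_r$ is odd, then $-c$ is a square in $K_\q$ for each $\q\mid2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ll}(3) and Lemmas \ref{lem:local} and \ref{lem:normal}, $v_\q(t')$ is even and less than $-6$ for each $\q\mid2$. Hence $t'\sim t'-1\sim-c$ in $K_\q$. Take norms to $\Q_2$. Since $N_{K/\Q}(t')$ is a power of $4$ up to sign, \eqref{eq:c} gives the congruence.

In case (I) we have $-c\equiv1\pmod4$, so $K(\sqrt{t'})/K$ is unramified at all finite primes. If $h_r$ is odd, $t'$ is then a square, which proves the last claim.

We exclude case (II) by a descent taken from \cite{FKS}. In \eqref{eq:eps}, $\epsilon$ is a unit, $\epsilon-1$ is a unit outside $2$, and $v_2(\epsilon-1)\ge5$. By Siegel's theorem there are finitely many such $\epsilon$, so we can choose one with $k=v_2(\epsilon-1)$ maximal. As $h_r$ is odd, $\epsilon=\eta^2$, and we choose the sign of $\eta$ so that $v_2(\eta+1)=1$. Then $\epsilon_1=4\eta/(\eta+1)^2$ has the same properties, and $v_2(\epsilon_1-1)=2k-4>k$. This is a contradiction.
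\end{proof}

\subsection{A lemma on signs}

The use of Hilbert reciprocity to restrict the signs of units is classical; see for instance \cite{AF}. The point of the next lemma is that, for $r\equiv\pm3\pmod8$, it needs no information about class numbers.

\begin{lemma}\label{lem:signs}
Let $u\equiv1\pmod4$ be a unit of $\cO_K$ with $\sigma_ju\le1$ for all $j$. Assume either that $h_r$ is odd, or that $r\equiv\pm3\pmod8$ and
\begin{equation}\label{eq:monotone}
\sigma_ku<0\ \Longrightarrow\ \sigma_ju<0\qquad(1\le k<j\le d).
\end{equation}
Then $u=1$.
\end{lemma}

\begin{proof}
Since $u$ has norm $\pm1$, it is enough to show that $u$ is totally positive. The extension $K(\sqrt u)/K$ is unramified at all finite primes. If $h_r$ is odd, $u$ is a square and we are done. In general, Hilbert reciprocity shows that for every unit $\epsilon$, the number of real places where $u$ and $\epsilon$ are both negative is even.

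For a unit $\epsilon$, put
\[
S(\epsilon)=\sum_{1\le j\le d,\ \sigma_j\epsilon<0}\omega_j\ \in\ \cO_K/2.
\]
The basis $\omega_1,\dots,\omega_d$ is orthonormal for the trace form modulo $2$. So the parity condition reads $\Tr(S(u)S(\epsilon))=0$. We also have $S(\sigma\epsilon)=\sigma^{-1}S(\epsilon)$.

Suppose that a unit is negative exactly at the $M\ge1$ places $d-M<j\le d$. From $\omega_j\omega_k=\omega_{j+k}+\omega_{j-k}$, its image under $S$ is
\[
\omega_{1/2}+\omega_{3/2}+\dots+\omega_{M-1/2}=\omega_M/\omega_{1/2}.
\]
This applies to the unit $\omega_1$, with $M$ equal to the integer $M_0=(r\pm1)/4$. Hence $S(\omega_1)=\omega_{1/4}/\omega_{1/2}=1/\omega_{1/4}$. Its trace is $M_0$ modulo $2$, and $M_0$ is odd because $r\equiv\pm3\pmod8$.

If $u$ is not totally positive, then \eqref{eq:monotone} gives $S(u)=\omega_M/\omega_{1/2}$ for some $1\le M\le d$. Choose the conjugate $\epsilon$ of $\omega_1$ with $S(\epsilon)=1/\omega_M$. Then
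\[
\Tr(S(u)S(\epsilon))=\Tr(1/\omega_{1/2})=\Tr(1/\omega_{1/4})=1,
\]
which is a contradiction.
\end{proof}

\subsection{The case of even $x$}

We obtain \eqref{eq:monotone} from the auxiliary curves $E_{jk}$, in the spirit of the multi-Frey approach of \cite{BMS}.

\begin{proposition}\label{prop:CM}
Suppose that $x$ is even, and that $r\equiv\pm3\pmod8$ or $h_r$ is odd. Then $t'=1$, so $j(E')=1728$.
\end{proposition}

\begin{proof}
Let $\q\mid2$. Inertia at $\q$ acts on $E'[p]\simeq E[p]$ through $Q_8$, so $v_\q(t')=0$ by Lemmas \ref{lem:local}(1) and \ref{lem:normal}. Then $P_{E'}=P_E=X^3+1$. By Lemma \ref{lem:local}(3), $t'$ is a unit of $\cO_K$ congruent to $1$ modulo $4$.

By Lemma \ref{lem:signs}, it remains to prove \eqref{eq:monotone} for $t'$ when $h_r$ is even. We are then in case (I), with $r>5$. Write $t'_j=\sigma_jt'$, fix $1\le k<j\le d$, and put
\[
\delta=c_j-c_k,\qquad B=\delta t'_k,\qquad D=-\delta t'_j.
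\]
Let $E''=E(a'',b'')$ be attached to $E_{jk}$ by Proposition \ref{prop:ll}. At a prime of $\cQ$ with $[c]=1$, comparing $\sigma_jE$ with $\sigma_jE'$ gives $[-cf_j]=[-ct'_j]$, and likewise for $k$. By \eqref{eq:frey}, it follows that
\begin{equation}\label{eq:hyper}
[b''][b''^*]=[B][D]\qquad\text{whenever }[c]=1.
\end{equation}

The elements $B$, $D$ and $c$ have odd valuation at $\mathfrak l$. At a prime above $2$, their images under $\partial$ are $\beta$, $\beta+1$ and $1$, where $\beta=\partial\delta\notin\F_2$. So they are independent in $V$. By \eqref{eq:hyper}, the affine subspace $[B]=[D]=[c]=1$, which has codimension $3$, equals $[b'']=[b''^*]=[c]=1$. Therefore the classes of $b''$ and $b''^*$ are two distinct members of $\{B,D,BDc\}$.

All three classes have even valuation above $2$. So Lemma \ref{lem:local}(1) shows that Lemma \ref{lem:local}(2) applies to $E''$, and $P_{E''}=P_{E_{jk}}$. Comparing linear coefficients gives $\partial b''\cdot\partial b''^*=\beta(\beta+1)\ne0$. Since $\partial(BDc)=0$, the two classes are $B$ and $D$.

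Finally, $b''+b''^*$ is a square, so the real numbers $B$ and $D$ are not both negative. As $\delta>0$, this is \eqref{eq:monotone}.
\end{proof}

\section{The split Cartan case}\label{sec:split}

In this section and the next, $x$ is even and $E[p]\simeq E'[p]$ with $j(E')=1728$. The automorphism $i$ of $E'$ gives an endomorphism $\iota$ of $E[p]$ of trace zero such that
\begin{equation}\label{eq:iota}
\iota^2=-1,\qquad g\iota g^{-1}=\frac{g(\sqrt{-1})}{\sqrt{-1}}\,\iota\quad(g\in\operatorname{Gal}(\overline K/K)).
\end{equation}

We use $\ell$-adic abelian integrals, defined by the logarithm of the Jacobian. A differential coming from a quotient of the Jacobian with finitely many rational points has integral zero over every $\Q$-rational divisor of degree zero. On an open disc, the integral is computed by termwise integration, whatever the reduction type of the curve \cite[Section 3]{KRZ}.

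The next proof combines Momose's treatment of split Cartan structures \cite{Mom} with Kamienny's criterion, in the form established by Parent \cite{Par}.

\begin{proposition}\label{prop:split}
If $p\equiv1\pmod4$ and $p>65(12d)^6$, then $m=\pm1$.
\end{proposition}

\begin{proof}
Suppose that a prime $\ell$ divides $m$. Let $\mathbb T$ be the Hecke algebra of $X_0(p)$ and $\mathbf e$ the winding element. By \cite[Section 1]{Par}, the winding quotient has finitely many rational points, and the symbols $T_h\{0,\infty\}$ with $h\le12d$ are linearly independent over every field. Multiplying a relation by $T_2-3$ shows that $T_1\mathbf e,\dots,T_{6d}\mathbf e$ are independent in $\mathbb T\mathbf e/\ell\,\mathbb T\mathbf e$. By duality, the winding quotient carries cusp forms
\[
g_h=q^h+O(q^{6d+1})\in\Z_{(\ell)}[[q]]\qquad(1\le h\le 6d).
\]
They are anti-invariant under $w_p$. Put $I_h(q)=\int_0^qg_h\,dq/q$.

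As $p\equiv1\pmod4$, the map $\iota$ has two eigenlines, and Galois permutes them by \eqref{eq:iota}. Together with their conjugates they give a $\Q$-rational effective divisor of degree $2d$ on $X_0(p)$.

Over $\overline\Q_\ell$, each $E_{j0}$ is a Tate curve whose parameter $q_j$ has valuation $4v_\ell(m)=p\nu$, with $\nu$ a positive integer. Consider the integral of $g_h$ from $\infty$ to a point $(E_{j0},C)$. If $C=\mu_p$, it equals $I_h(q_j)$. Otherwise $C$ is generated by a $p$-th root $\varrho$ of $q_j$, and the integral equals $-I_h(\varrho)$, as one sees by applying $w_p$ and using that $(0)-(\infty)$ is torsion.

Let $\varrho_1,\dots,\varrho_e$ be the roots which occur in our divisor. Then $d\le e\le2d$, and each has valuation $\nu$. The $2d$ integrals sum to zero. Since $v_\ell(k)\le k/2$, every term in this sum other than the $\varrho_s^h/h$ has valuation greater than $3d\nu$. Hence
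\[
v_\ell(\varrho_1^h+\dots+\varrho_e^h)>3d\nu\qquad(1\le h\le e).
\]
Newton's identities give $v_\ell(e\varrho_1\cdots\varrho_e)>3d\nu$. But this valuation is at most $e/2+e\nu\le3d\nu$.
\end{proof}

\section{The non-split Cartan case}\label{sec:nonsplit}

The aim of this section is the following statement.

\begin{proposition}\label{prop:nonsplit}
If $x$ is even, $p\equiv3\pmod4$ and $p\ge11$, then $E[p]$ has no endomorphism of trace zero satisfying \eqref{eq:iota}.
\end{proposition}

For odd $N\ge1$, let $X_N/\Q$ be the modular curve of triples $(\cE,T,\pm\iota)$. Here $T$ has order $2$, and $\iota$ is an endomorphism of $\cE[N]$ making it a free $\Z[i]/N$-module of rank one. For $N=p\equiv3\pmod4$, this is the curve used by Darmon and Merel \cite{DM}. It has the rational point
\[
P_0=(E(0,-1),(0,0),\pm i),
\]
at which $\xi=t-1$ is a uniformizer. We apply Chabauty's method to its $d$-th symmetric power, as in \cite{Sik}. Composite levels $N$ are needed for an interpolation argument.

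\subsection{An annihilating differential}

Let $\cE=\C/\Lambda$ have a model $E(a,b)$ with $dw=dX/2Y$. Put
\[
Z(w)=\zeta_\Lambda(w)-\eta_\Lambda(w),\qquad Z(0)=0,
\]
where $\zeta_\Lambda$ is the Weierstrass zeta function and $\eta_\Lambda$ is the $\mathbb R$-linear extension of its quasi-period map. Then $Z$ is an odd function on $\cE$, whose values at torsion points are the Eisenstein series of weight one. We use three classical identities; see \cite{Weil} and \cite[Section 3]{Kato}.
\begin{enumerate}
\item[(Z1)] If $u_1,u_2,u_3$ are non-zero and lie on a line of slope $\lambda$, then $\sum Z(u_s)=-\lambda$ and $\sum\wp(u_s)=\lambda^2$.
\item[(Z2)] If $\varphi:\cE\to\cE/T$ is induced by the identity of $\C$, then $Z(w)+Z(w+T)=Z_{\cE/T}(\varphi w)$.
\item[(Z3)] For $v\in\cE[N]$, we have $\sum_{u\in\cE[N]}e_N(v,u)Z(u)=NZ(v)$, for the appropriate normalization of the Weil pairing $e_N$.
\end{enumerate}

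For $\alpha\in(\Z[i]/N)^\times$, acting on $\cE[N]$ through $\iota$, define
\[
\Omega_N(\alpha)=\sum_{v\in\cE[N]}Z(v)\bigl(Z(\alpha v+T)+Z(\bar\alpha v+T)\bigr).
\]
This is a modular form of weight $2$ on $X_N$, defined over $\Q$. It is a variant of Sczech's elliptic Dedekind sums \cite{Scz}. For $N$ prime to $10$, set
\[
F_N=\begin{cases}\Omega_N(2+i)&\text{if }N\equiv\pm1\pmod5,\\ \Omega_N(2+i)-\Omega_N(1+i)&\text{if }N\equiv\pm2\pmod5,\end{cases}
\qquad G_N=\frac{F_N}{a}.
\]
The coefficient $a$ spans the forms of weight $2$ on $X_0(2)$. So $G_N$ is a function on $X_N$, and the differential attached to $F_N$ is a constant multiple of $G_N\,dt/t$.

\begin{lemma}\label{lem:forms}
The following hold.
\begin{enumerate}
\item $G_N$ is invariant under the Atkin--Lehner involution $w_2$.
\item $F_p$ is a cusp form for every prime $p\equiv3\pmod4$.
\item $F_N=0$ for $N\in\{1,3,7,9\}$.
\end{enumerate}
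\end{lemma}

\begin{proof}
(1) For an isomorphism $\psi:\cE[N]\to\cE'[N]$, put $\mathcal B(\psi)=\sum_vZ_\cE(v)Z_{\cE'}(\psi v)$. Applying (Z3) to both factors gives
\[
\mathcal B(\psi)=-\mathcal B(\psi/\det\psi).
\]
In particular, $\mathcal B(\alpha)=-\mathcal B(1/\bar\alpha)=-\mathcal B(\bar\alpha)$. By (Z2), it follows that
\begin{equation}\label{eq:B}
\Omega_N(\alpha)=\mathcal B(\varphi\alpha)+\mathcal B(\varphi\bar\alpha).
\end{equation}
Since $\det(\varphi\alpha)=2\alpha\bar\alpha$, we deduce that
\begin{equation}\label{eq:inversion}
\Omega_N\bigl((2\alpha)^{-1}\bigr)=-\Omega_N(\alpha).
\end{equation}
The function $Z$ of the lattice $\frac12\Lambda$ is $2Z(2w)$. So by \eqref{eq:B}, the value of $\Omega_N(\alpha)$ at $\cE/T$ is the value of $2\Omega_N((2\alpha)^{-1})=-2\Omega_N(\alpha)$ at $\cE$. The coefficient $a$ is also multiplied by $-2$, which proves (1).

(2) Let $\alpha\notin\F_p$. At a cusp, let $\lambda:\cE[p]\to\F_p$ be a linear form with kernel $\mu_p$. When $\lambda(v)\ne0$, the constant terms of $Z(v)$ and $Z_{\cE/T}(\varphi v)$ are odd functions of $\lambda(v)$ alone. As $\alpha$ has no eigenvalue in $\F_p$, the forms $\lambda(v)$ and $\lambda(\alpha v)$ are coordinates on $\cE[p]$. Hence the terms of $\mathcal B(\varphi\alpha)$ where neither vanishes contribute zero to the constant term.

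If $\lambda(v)=0$, then $\lambda(\bar\alpha v)=-\lambda(\alpha v)$, so these contributions cancel in \eqref{eq:B}. The remaining ones cancel in the same way, after replacing $v$ by $\alpha^{-1}v$ in the first sum and by $\bar\alpha^{-1}v$ in the second.

(3) The case $N=1$ is trivial. By \eqref{eq:inversion}, $\Omega_N(\alpha)=0$ whenever $2\alpha\bar\alpha\equiv1\pmod N$. This settles $N=3$ and $N=9$. For $N=7$, apply (Z1) in the form
\[
\sum_{s<s'}Z(u_s)Z(u_{s'})=\frac12\sum_s\bigl(\wp(u_s)-Z(u_s)^2\bigr)
\]
to the points $v$, $(1+\iota)v+T$ and $-(2+\iota)v+T$. Sum over $v\ne0$ and over both signs of $\iota$. The right side becomes a form on $X_0(2)$. The left side becomes
\[
-F_7-\sum_vZ(v+T)\bigl(Z(\theta v+T)+Z(\bar\theta v+T)\bigr),\qquad\theta=\frac{2+i}{1+i}.
\]
The last sum vanishes because $\bar\theta\equiv-\theta^{-1}\pmod7$. So $F_7$ is a cusp form on $X_0(2)$, and is zero.
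\end{proof}

The next lemma rests on a known property of products of Eisenstein series. It is due to Borisov and Gunnells \cite{BG} for $\Gamma_1(N)$; for full level see Kato \cite[Sections 4--5]{Kato}.

\begin{lemma}\label{lem:rank0}
For a prime $p\equiv3\pmod4$, the $2$-adic integral of $G_p\,dt/t$ over any $\Q$-rational divisor of degree zero on $X_p$ vanishes.
\end{lemma}

\begin{proof}
The Hecke operators decompose the Jacobian of $X_p$, up to $\Q$-isogeny, into factors $A_f$ attached to newforms $f$ of trivial character. For a torsion section $v$, the distribution relation gives $T_\ell Z(v)=Z(v)+Z(\ell v)$ at primes $\ell$ not dividing the level. So $Z(v)$ is a sum of Eisenstein series in the automorphic representations $1\boxplus\chi$, with $\chi$ an odd Dirichlet character.

By Rankin--Selberg unfolding \cite[Section 19]{Jac}, the Petersson product of $Z(v)Z(v')$ with a vector in the automorphic representation of $f$ is a linear combination of the numbers $L(f,1)L(f\otimes\chi,1)$. Hence the cusp form $F_p$ has non-zero components only at newforms with $L(f,1)\ne0$. For these, $A_f(\Q)$ is finite by the theorem of Kolyvagin and Logachev \cite{KL}; see also \cite[Corollary 14.3]{Kato}.
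\end{proof}

We write the expansion of $G_N$ at $P_0$ as
\[
G_N=\sum_{h\ge0}\gamma_h(N)\,\xi^h,\qquad\gamma_h(N)\in\Q,
\]
and put $\gamma_h(-N)=\gamma_h(N)$.

\subsection{The supersingular annulus}

A pair $\pm\iota$ on $\cE[3]$ permutes $x_1,\dots,x_4$ as a double transposition. So \eqref{eq:resolvent} identifies $X_3$ with the $\tau$-line, where $\tau^3=t$. The point $P_0$ is $\tau=1$, and $w_2$ acts by $\tau\mapsto1/\tau$.

Over $\C_2$, the locus of supersingular reduction is the annulus $\mathcal A=\{|v(\tau)|<2\}$. At a point of $\mathcal A$, the reduced curve $\overline\cE$ has $\Aut(\overline\cE)=\operatorname{SL}(\cE[3])$. Thus $\iota$ comes from an automorphism of $\overline\cE$ of order $4$, which acts on $\cE[N]=\overline\cE[N]$ for every odd $N$. This defines a map
\[
s:\mathcal A\longrightarrow X_N
\]
which respects $t$, $w_2$ and $P_0$. It is analytic. Indeed, if we forget $T$, the residue discs of $(\overline\cE,\pm\iota)$ at the levels $3$ and $N\ge3$ are both the quotient of the deformation disc of $\overline\cE$ by $Q_8$.

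\begin{lemma}\label{lem:integral}
We have $\gamma_1(N)=0$, and $v_2(\gamma_h(N))\ge4$ for all $h\ge1$.
\end{lemma}

\begin{proof}
The differential $G_N\,dt/t$ is regular away from the cusps. So $G_N\circ s=\sum_{k\in\Z}g_k\tau^k$ on $\mathcal A$, and $g_{-k}=g_k$ by Lemma \ref{lem:forms}(1).

At a point of $\mathcal A$, take a Weierstrass model with good reduction and complete the square. Non-zero points of odd order then have $X$ and $2Y$ integral, and a line through three of them has $2\lambda$ integral. Let $v$ have odd order $M>1$. Summing (Z1) over the triples $(v,kv,-(k+1)v)$ with $1\le k\le M-2$ expresses $MZ(v)$ as minus a sum of such slopes. So $2Z(v)$ is integral.

Since $T$ reduces to the origin, $X(T)$ is not integral. Hence
\[
2Z(v+T)=2Z(v)+\frac{2Y(v)}{X(v)-X(T)}
\]
is integral too. The terms of $F_N$ at $v$ and $-v$ are equal, so $v(F_N)\ge-1$.

Now translate the model to the form $E(a,b)$, and suppose that $-2<v(\tau)<0$. As $\Delta=-64b^3t$ is a unit and $a^2=b(1-t)$, we have $v(a)=v(\tau)-1$. Hence $v(G_N)\ge-v(\tau)$. Cauchy's inequality, with $v(\tau)\to-2$, gives $v(g_k)\ge2k+2$ for $k\ge1$. The lemma follows on substituting $\tau=(1+\xi)^{1/3}\in\Z_2[[\xi]]$ in $g_0+\sum_{k\ge1}g_k(\tau^k+\tau^{-k})$.
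\end{proof}

\subsection{Dependence on the level}

Up to sign, every integer prime to $10$ has the form $N=10k+N_0$ with $k\in\Z$ and $N_0\in\{1,7\}$.

\begin{lemma}\label{lem:poly}
Fix $N_0\in\{1,7\}$. Then $N^{2h}\gamma_h(N)$ is a polynomial in $k$ of degree at most $2h+2$, which vanishes at $k=0$ and $k=-1$. Moreover,
\[
\gamma_0(N)=-16\,k(k+1).
\]
\end{lemma}

\begin{proof}
We work over $\C$ with the family $E(a,-1)$, on which $\xi=a^2$. Thus $\gamma_h(N)$ is the coefficient of $a^e$ in $F_N$, where $e=2h+1$. Write $\cE_0=E(0,-1)=\C/\Lambda$. Let $w\mapsto w_a$ be the $\mathbb R$-linear deformation of the identity which carries $\Lambda$ to the lattice of $E(a,-1)$. For $\alpha\in\{2\pm i,1\pm i\}$, let $\Psi_e(w)$ be the coefficient of $a^e$ in $Z(w_a)Z((\alpha w+T)_a)$. We must evaluate the sum of $\Psi_e$ over the non-zero points of $\cE_0[N]$.

\emph{Polynomiality.} Locally, $\Psi_e$ is a polynomial in $\bar w$ with meromorphic coefficients. Its singular points are $0$ and the solutions of $\alpha w=T$. They all lie in $\cE_0[10]$, and only one of the two factors is singular at each.

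The coefficient of $\bar w$ in $w_a$ is $O(a)$. So, in a local coordinate $w$, the coefficient of $a^{e'}$ in either factor has two parts. The polar part is a combination of the monomials $\bar w^\mu w^{-\mu-1}$ with $\mu\le e'$. The regular part has degree at most $e'$ in $\bar w$, apart from a constant multiple of $\bar w$ when $e'=0$. Consequently the polar parts of $\Psi_e$ involve only monomials $\bar w^\mu w^{-\nu}$ with
\[
\mu\ge0,\qquad\nu\ge1,\qquad1-e\le\nu-\mu\le1.
\]

Such a monomial is the only polar part of the Eisenstein--Kronecker series
\[
\mathbf E_{\mu,\nu}(w)=\sum_{\lambda\in\Lambda}\frac{(\overline{w+\lambda})^{\mu}}{(w+\lambda)^{\nu}\,|w+\lambda|^{2\sigma}}\bigg|_{\sigma=0},
\]
defined by analytic continuation \cite[Chapter VIII]{Weil}. This series is also locally polynomial in $\bar w$. Subtracting translates of these series from $\Psi_e$ leaves a smooth function on $\cE_0$ killed by a power of $\partial/\partial\bar w$. By Fourier expansion, it is a constant.

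Directly from the definition,
\[
\sum_{0\ne v\in\cE_0[N]}\mathbf E_{\mu,\nu}(v+u)=N^{\nu-\mu}\,\mathbf E_{\mu,\nu}(Nu)-\mathbf E_{\mu,\nu}(u)\qquad(u\in\cE_0[10]),
\]
where for $u=0$ the singular term of the series is omitted. This holds for either sign of $N$, and $Nu$ depends only on $N_0$. So $\gamma_h(N)$ is a Laurent polynomial in $N$ with exponents between $-2h$ and $2$. It vanishes at $k=0$ and $k=-1$ by Lemma \ref{lem:forms}(3).

\emph{The leading coefficient.} It remains to show that the coefficient of $N^2$ in $\gamma_0(N)$ is $-4/25$. The singularities of $\Psi_1$ are $O(1/|w|)$. By Riemann sums, its contribution to this coefficient is its mean value $\langle\Psi_1\rangle$ on $\cE_0$.

Let $\vartheta$ be the derivation that moves each period at the rate of its quasi-period, with the real coordinates of $w$ fixed. The formulas of Frobenius and Stickelberger \cite{FrSt} give
\[
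\vartheta g_2=-6g_3,\qquad\vartheta g_3=-g_2^2/3,\qquad\vartheta Z=\wp Z+\wp'/2.
\]
The curve $E(a,-1)$ has Weierstrass invariants $g_2=4+O(a^2)$ and $g_3=-8a/3+O(a^2)$. So $d/da=\vartheta/2$ at $a=0$. With $H=XZ+Y$ on $\cE_0$, we obtain
\[
2\Psi_1(w)=H(w)Z(\alpha w+T)+Z(w)H(\alpha w+T).
\]

The function $H$ is odd, and its polar part is a multiple of $\bar w/w^2$. Comparing polar parts gives
\[
\sum_{u\in\ker\alpha}Z(w+u)=\alpha Z(\alpha w),\qquad\sum_{u\in\ker\alpha}H(w+u)=\frac{\alpha^2}{\bar\alpha}H(\alpha w).
\]
Averaging over $\ker\alpha$, we find that
\[
2\langle\Psi_1\rangle=\frac{\alpha+\bar\alpha}{\bar\alpha^2}\,\langle H(w)Z(w+T)\rangle.
\]
On $\cE_0$ we have $Z(w+T)=Z+Y/X$ and $\partial Z/\partial w=-X$. Therefore
\[
H(w)Z(w+T)=XZ^2+2YZ+X^2-1=-\frac13-\frac13\frac{\partial}{\partial w}\bigl(Z^3-3XZ-2Y\bigr).
\]
The function in the last bracket is bounded, so the mean value is $-1/3$. Adding the contributions of $\alpha$ and $\bar\alpha$ gives
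\[
-\tfrac16(\alpha+\bar\alpha)(\alpha^{-2}+\bar\alpha^{-2}).
\]
This equals $-4/25$ for $\alpha=2+i$ and $0$ for $\alpha=1+i$.
\end{proof}

The valuation of $\gamma_0(p)$ is unbounded as $p$ varies, but the other coefficients are almost as divisible.

\begin{corollary}\label{cor:ratio}
For a prime $p\ge11$ we have $\gamma_0(p)\ne0$, and
\[
v_2\bigl(\gamma_h(p)/\gamma_0(p)\bigr)\ge-\lfloor\log_2(2h+2)\rfloor\qquad(h\ge1).
\]
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:integral} and \ref{lem:poly}, the polynomial $N^{2h}\gamma_h(N)/16$ takes values in $\Z_{(2)}$ on $\Z$ and vanishes at $k=0,-1$. It is therefore a $\Z_{(2)}$-combination of the polynomials
\[
\binom{k+1}{l}=\frac{k(k+1)}{l(l-1)}\binom{k-1}{l-2},\qquad2\le l\le2h+2.
\]
Divide by $k(k+1)$, which is non-zero when $N=\pm p$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nonsplit}}

Suppose that $\iota$ exists. Then $P=(E,(0,0),\pm\iota)$ belongs to $X_p(K)$. Its conjugate $P_j=\sigma_jP$ has $t=1+\xi_j$, where $\xi_j=-c_jn^2/m^2$. Fix an embedding of $K$ in $R$.

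We first show that $P_j$ lies in the disc $s(\{v(\tau-1)>0\})$ around $P_0$. By Lemma \ref{lem:freyat2}, inertia acts on $E_{j0}[p]$ through the subgroup $Q_8$ of automorphisms of the reduced curve. Under conjugation by $Q_8$, the endomorphisms of trace zero split into three lines with distinct characters, each spanned by an element of order $4$. By \eqref{eq:iota}, it follows that $\iota\in Q_8$. So $P_j=s(\tau)$ for a cube root $\tau$ of $1+\xi_j$.

The elements of $Q_8$ commuting with $\iota$ fix the number $x_1+x_2-x_3-x_4$ in \eqref{eq:resolvent}, and the others change its sign. If $\bar\tau\ne1$, this number is non-zero, and \eqref{eq:iota} forces $b(1-\tau)\sim-1$ in $R$. However, \eqref{eq:w} gives $\partial(b(1-\tau))=\partial c_j+\bar\tau\notin\F_2$. Hence $\bar\tau=1$, as required.

Now apply Lemma \ref{lem:rank0} to $P_1+\dots+P_d-dP_0$. Write $\gamma_h=\gamma_h(p)$, and put
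\[
\gamma'_h=\gamma_h-\gamma_{h-1}+\dots\pm\gamma_0,\qquad \Sigma_h=\sum_{j=1}^d\tan^{2h}\frac{\pi j}{r}.
\]
Termwise integration of $G_p\,d\xi/(1+\xi)$ gives
\begin{equation}\label{eq:chabauty}
0=\sum_{h\ge0}\frac{\gamma'_h}{h+1}\Bigl(-\frac{An^2}{m^2}\Bigr)^{h+1}\Sigma_{h+1}.
\end{equation}

The elementary symmetric functions of the $\tan^2(\pi j/r)$ are the $\binom r{2h}$, and
\[
h\binom r{2h}=\frac{rd}{2h-1}\binom{r-2}{2h-2}.
\]
So $\Sigma_1=rd$, and Newton's identities give $v_2(\Sigma_h)\ge v_2(\Sigma_1)$ for all $h$.

The term $h=0$ of \eqref{eq:chabauty} is non-zero because $n\ne0$. Since $n$ is even, the valuation of the $h$-th term exceeds that of the term $h=0$ by at least
\[
v_2(\gamma'_h/\gamma_0)+2h-v_2(h+1).
\]
For $h=1$ this equals $1$, because $\gamma_1=0$. For $h\ge2$, Corollary \ref{cor:ratio} bounds it below by
\[
2h-v_2(h+1)-\lfloor\log_2(2h+2)\rfloor.
\]
This is $2$ for $h=2$, it is $1$ for $h=3$, and it is at least $2h-1-2\log_2(h+1)>0$ for $h\ge4$. So the right side of \eqref{eq:chabauty} is non-zero, which is a contradiction. \qed

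\section{On the equation $rx^2+z^{2p}=y^r$}\label{sec:final}

\begin{proposition}\label{prop:xeven}
Keep the assumptions of Section \ref{sec:frey}, and suppose that $r\equiv\pm3\pmod8$ or $h_r$ is odd. If $p$ is large, then $x$ is odd.
\end{proposition}

\begin{proof}
Suppose that $x$ is even. By Proposition \ref{prop:CM}, $E[p]$ is the $p$-torsion of a curve with $j$-invariant $1728$. Propositions \ref{prop:nonsplit} and \ref{prop:split} then give $p\equiv1\pmod4$ and $m=\pm1$. So \eqref{eq:fact} becomes
\[
(\pm z)^p=\prod_{j=1}^d(1-c_jn^2).
\]
The right side is a fixed polynomial in $n$, with rational coefficients and at least two distinct roots. By the theorem of Schinzel and Tijdeman \cite{ScT}, such an equation bounds $p$ effectively unless $|z|\le1$. Hence $z=\pm1$, and $1-cn^2$ is a unit. It satisfies the hypotheses of Lemma \ref{lem:signs}, since $n$ is even and the $c_j$ are positive and increasing. Thus $n=0$, which is a contradiction.
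\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We are in case (I). Part (1) is Proposition \ref{prop:xeven}, and part (2) follows from Proposition \ref{prop:xodd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $A=r$. A primitive solution has $r\nmid z$, and the class number of $\Q(\sqrt{-r})$ is less than $r$. So the assumptions of Section \ref{sec:frey} hold, with case (I) for (1) and (2), and case (II) for (3). For large $p$, Proposition \ref{prop:xeven} shows that $x$ is odd.

Proposition \ref{prop:xodd} now excludes (3). It also excludes (1), where $(-r)^dr\equiv5\pmod8$. In case (2), it shows that $-r\tan^2(\pi/r)$ is a square in $K_\q$ for $\q\mid2$. As $r$ is a square in $\Q_2$, the prime $\q$ splits in $K(i\tan(\pi/r))=\Q(\zeta_r)$. So $-1$ is not a power of $2$ modulo $r$, contrary to the assumption that $2$ has even order.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:finite} and \ref{cor:A}]
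A triple as in Corollary \ref{cor:finite} gives a solution of \eqref{eq:main} for any prime $p\mid n$, and so $p\le C(r)$. For each such $p$ we have $\frac12+\frac1r+\frac1{2p}<1$, and \cite{DG} leaves finitely many primitive solutions.

In both parts of Corollary \ref{cor:A} we have $(-A)^dr\equiv5\pmod8$, so Theorem \ref{thm:general} covers both parities of $x$ and gives $r\mid z$. If $r\mid A$, this contradicts primitivity.
\end{proof}

\end{document}
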